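\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\Z{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[A short proof of almost invariance]{A short proof of almost invariance of distributions for random walks on $\Z\wr F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Erschler: for a standard switch-walk-switch random walk on the wreath product of $\Z$ with a finite group, the $n$-step transition probabilities are almost constant on the ball of radius $c\sqrt n$ around a typical point. We observe that between two lit lamps these probabilities solve the heat equation on $\Z$, with zero initial data. Their $\ell^1$ gradient is then bounded by an induction on $n$, and no pointwise estimate for the walk on the wreath product is needed.
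\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on a finitely generated group $G$, and let $h$ be a random point with distribution $\mu^{*n}$. One can ask how far it is possible to move away from $h$ before the value of $\mu^{*n}$ changes noticeably. The following notion is due to Erschler \cite{erschler}. We write $B(e,r)$ for the ball of radius $r$ in a fixed word metric.

\begin{definition}
The distributions of $(G,\mu)$ are {\it almost invariant on the scale $r(n)$} if, for every $\epsilon>0$ and all large $n$, the points $h$ that satisfy $|\mu^{*n}(hg)/\mu^{*n}(h)-1|\le\epsilon$ simultaneously for all $g\in B(e,r(n))$ form a set of $\mu^{*n}$-measure at least $1-\epsilon$.
\end{definition}

Simple aperiodic walks on nilpotent groups have this property on every scale $o(\sqrt n)$. The main theorem of \cite{erschler} shows that so do certain walks on groups of exponential growth.

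Let $F$ be a finite group. The {\it wreath product} $G=\Z\wr F$ consists of the pairs $(x,f)$, where $x\in\Z$ and $f:\Z\to F$ is finitely supported, with multiplication
$$
(x,f)(k,\phi)=\bigl(x+k,\ f(\cdot)\,\phi(\cdot-x)\bigr).
$$
We call $x$ the {\it position}, and we say that the lamp at $y$ is {\it lit} if $f(y)\ne e$. The elements with position $0$ form the subgroup $G_0=\sum_\Z F$. A {\it standard simple switch-walk-switch random walk} is defined by $\mu=\mu_F*\nu*\mu_F$. Here $\mu_F$ is the uniform measure on the copy of $F$ at the site $0$, and $\nu$ is a symmetric measure on $\Z$ with support $\{-1,0,1\}$:
$$
\nu(1)=\nu(-1)=p,\qquad \nu(0)=1-2p,\qquad 0<p<1/2.
$$

\begin{theorem}[Erschler]\label{main}
Consider a standard simple switch-walk-switch random walk $\mu$ on $G=\Z\wr F$, with $F$ finite, and any word metric on $G$. For every $\epsilon>0$ there are $c>0$ and sets $V_n\subset\supp\mu^{*n}$, $n\ge1$, with $\mu^{*n}(V_n)\ge1-\epsilon$ and with the following two properties.

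{\rm 1) [Almost invariance.]} If $h\in V_n$ and $g\in B(e,c\sqrt n)$, then
$$
|\mu^{*n}(hg)/\mu^{*n}(h)-1|\le\epsilon.
$$

{\rm 2) [Invariance.]} If $h\in V_n$ and $g\in B(e,c\sqrt n)\cap G_0$, then
$$
\mu^{*n}(hg)=\mu^{*n}(h).
$$
\end{theorem}

In \cite{erschler} this theorem is used to show that Ozawa's criterion \cite{ozawa} for Shalom's property $H_{\rm FD}$ applies to some groups of super-polynomial growth.

The second claim comes from the well-known fact that the visited lamps are independent and uniform (see e.g.\ \cite{pittetsaloff,revelle}). For that claim we follow Erschler's approach, and we include the short proofs. The difficulty lies in the first claim, where $g$ changes the position. There the argument of \cite{erschler} works with individual transition probabilities. It combines a lower bound $\exp(-C\sqrt n)$ at typical points, an upper bound conditioned on the range, and a local ratio estimate for a reflected walk on $\Z$.

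We replace this part by one induction. While the position is between two lit lamps, $\mu^{*n}$ satisfies the one-dimensional heat equation exactly, and it vanishes at time $0$. We subtract its mirror image, sum the absolute values over the group, and compare the result with a linear function. Since we sum before comparing, the only boundary estimate required is that $\mu^{*n}$ has total mass one. For nontrivial $F$ and $\epsilon\le 1$ the proof also gives an explicit radius: $c$ can be taken to be a constant times $\epsilon^3$.

Odd reflection followed by the maximum principle is a classical way to bound gradients; for difference equations see Brandt \cite{brandt}. Its probabilistic counterpart is the reflection coupling \cite{lindvallrogers}, which Barlow \cite{barlow} used on the lamplighter group. Benjamini, Duminil-Copin, Kozma and Yadin \cite{bdky} used a related gambler's ruin bound of order $1/r$ to study harmonic functions on this group. Our contribution is the application of this method to $\mu^{*n}$ in the summed form of Lemma \ref{gradient}.

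Sharp estimates of order $n^{-1/2}$ for the total variation distance between a lamplighter walk and its translate are reported by An, Ye, Pan and Zhang \cite[Appendix A.2]{qed} and by Gournay \cite{gournay}. Such an estimate, for the measure $\mu$ and the shift by one, could take the place of Lemma \ref{gradient}. We neither use nor reprove these results. Lemma \ref{gradient} asks for less, since it leaves out the points whose position is near an extreme lit lamp, and this is why its proof is short.

Section \ref{preliminaries} describes a set of large measure on which the nearby lamps do not affect $\mu^{*n}$. Section \ref{proofmain} contains the induction and the proof of Theorem \ref{main}.

\section{Preliminaries}\label{preliminaries}

Write $u_n=\mu^{*n}$, and let $t$ be the generator $1$ of $\Z\subset G$. Right multiplication by $t^k$ adds $k$ to the position and leaves the lamps unchanged. Let $S_n$ be the position of the walk at time $n$; this is a random walk on $\Z$ with step distribution $\nu$. Besides the reflection principle, the only result we quote is the local limit theorem \cite[Chapter 2]{lawlerlimic}:
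\begin{equation}\label{llt}
\sup_{x\in\Z}\left|\sqrt n\,P[S_n=x]-(4\pi p)^{-1/2}e^{-x^2/(4pn)}\right|\longrightarrow0 .
\end{equation}
For nontrivial $F$ we need only its consequence $P[S_n=x]\le C_0/\sqrt n$, for all $x\in\Z$ and $n\ge1$.

If $F$ is trivial, then $G=\Z$, the second claim is empty, and the first one follows from (\ref{llt}). Indeed, take $V_n=\{x:|x|\le\min(n,L\sqrt n)\}$ with $L$ large. The Gaussian density is positive and uniformly continuous on compact sets, so the claim holds for some $c$ and all $n\ge n_0$. Now decrease $c$ so that $B(e,c\sqrt{n_0})=\{e\}$. From here on we assume $|F|\ge2$.

The range $R_n=\{S_0,\dots,S_n\}$ is an interval. Let $n\ge1$ and condition on $S_0,\dots,S_n$. The lamps outside $R_n$ are unlit. Each lamp in $R_n$ is a nonempty product of independent uniform switches, and different lamps use different switches. So the lamps in $R_n$ are independent and uniform, and
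\begin{equation}\label{range}
u_n(x,f)=E\left[\,|F|^{-|R_n|}\ ;\ S_n=x,\ \supp f\subset R_n\right].
\end{equation}

\begin{definition}
For an integer $r\ge1$, let $W_r$ be the set of $(x,f)\in G$ that have a lit lamp at some site $y<x-r$ and a lit lamp at some site $y'>x+r$.
\end{definition}

Note that $W_{r+s}\,t^j\subset W_r$ whenever $|j|\le s$.

\begin{lemma}\label{lamps}
Let $h\in W_r$, and let $g=(k,\phi)$ with $\supp\phi\subset[-r,r]$. Then $u_n(hg)=u_n(ht^k)$ for all $n\ge0$.
\end{lemma}

\noindent{\bf Proof.}
The elements $hg$ and $ht^k$ have the same position, the same leftmost lit lamp and the same rightmost lit lamp. Since $R_n$ is an interval, (\ref{range}) depends only on these three sites. For $n=0$ both sides vanish. \qed

\begin{lemma}\label{typical}
There is $C>0$ such that $u_n(G\setminus W_r)\le Cr/\sqrt n$ for all $n,r\ge1$.
\end{lemma}

\noindent{\bf Proof.}
Put $M_n=\max R_n$. Reversing the path shows that $M_n-S_n$ is distributed as $M_n$. By the reflection principle, for $j\ge0$,
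$$
P[M_n=j]=P[S_n=j]+P[S_n=j+1]\le 2C_0/\sqrt n .
$$
There are $(M_n-S_n-r)_+$ visited sites to the right of $S_n+r$. Given the path, their lamps are unlit independently, each with probability at most $1/2$. So the probability that no lamp to the right of $S_n+r$ is lit is at most
$$
\frac{2C_0}{\sqrt n}\sum_{j\ge0}2^{-(j-r)_+}=\frac{2C_0(r+2)}{\sqrt n}\le\frac{6C_0r}{\sqrt n}.
$$
The same holds on the left, and we take $C=12C_0$. \qed

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{An auxiliary estimate for shifts along $\Z$}

\begin{lemma}\label{gradient}
There is $A>0$, depending only on $p$, such that for all $n\ge0$ and $r\ge1$
$$
\sum_{h\in W_r}|u_n(ht)-u_n(h)|\le A/r .
$$
\end{lemma}

\noindent{\bf Proof.}
We have $u_{n+1}(h)=\sum_s\mu(s)u_n(hs^{-1})$, and for $s\in\supp\mu$ the lit lamps of $s^{-1}$ lie in $[-1,1]$. Lemma \ref{lamps} therefore gives the heat equation
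\begin{equation}\label{heat}
u_{n+1}(h)=p\,u_n(ht^{-1})+(1-2p)\,u_n(h)+p\,u_n(ht),\qquad h\in W_1.
\end{equation}
Fix $r$, and for $1\le k\le r$ put
$$
d_n(k)=\sum_{h\in W_r}|u_n(ht^{k})-u_n(ht^{1-k})| .
$$
We have to bound $d_n(1)$. Observe that $d_0=0$, since $u_0$ vanishes on elements with a lit lamp, and that $d_n(r)\le2$, since $u_n$ is a probability measure.

Let $h\in W_r$ and $1\le k<r$. Then $ht^k$ and $ht^{1-k}$ belong to $W_1$. By (\ref{heat}), the differences $v_n(j)=u_n(ht^j)-u_n(ht^{1-j})$ satisfy
$$
v_{n+1}(k)=p\,v_n(k-1)+(1-2p)\,v_n(k)+p\,v_n(k+1),\qquad v_n(0)=-v_n(1).
$$
Taking absolute values and summing over $h$, we obtain
\begin{align*}
d_{n+1}(k)&\le p\,d_n(k-1)+(1-2p)\,d_n(k)+p\,d_n(k+1) &&\text{if } 1<k<r,\\
d_{n+1}(1)&\le|1-3p|\,d_n(1)+p\,d_n(2) &&\text{if } 1<r.
\end{align*}
Since $0<p<1/2$, we have $|1-3p|+p<1$. Hence we can choose $a>0$ so large that
$$
|1-3p|(1+a)+p(2+a)\le1+a.
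$$
Induction on $n$ now gives
$$
d_n(k)\le 2(k+a)/r,\qquad 1\le k\le r.
$$
Indeed, this holds for $n=0$ and for $k=r$. It passes from $n$ to $n+1$ for $1<k<r$ because the bound is affine in $k$, and for $k=1<r$ by the choice of $a$. The case $k=1$ is the lemma, with $A=2(1+a)$. \qed

\subsection{Proof of Theorem \ref{main}}

Choose an integer $K\ge1$ such that the generators of the word metric and their inverses have their positions and their lit lamps in $[-K,K]$. Given $\epsilon>0$ and $n\ge1$, put
$$
N=\lceil4A/\epsilon^2\rceil,\qquad c=\frac{\epsilon}{4CKN},\qquad \rho=\lfloor Kc\sqrt n\rfloor,\qquad r=N\rho .
$$
If $\rho=0$, then $B(e,c\sqrt n)=\{e\}$ and we take $V_n=\supp u_n$. So let $\rho\ge1$. By Lemma \ref{typical},
\begin{equation}\label{large}
u_n(G\setminus W_{2r})\le 2CNKc=\epsilon/2 .
\end{equation}

We begin with the second claim. Every $g=(k,\phi)\in B(e,c\sqrt n)$ has $|k|\le\rho$ and $\supp\phi\subset[-\rho,\rho]$. By Lemma \ref{lamps},
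\begin{equation}\label{reduce}
u_n(hg)=u_n(ht^k)\qquad\text{for all }h\in W_{2r}.
\end{equation}
For $k=0$ this is the second claim, for any set $V_n\subset W_{2r}$.

We turn to the first claim. By (\ref{reduce}) and the triangle inequality, for all $h\in W_{2r}$ and all $g\in B(e,c\sqrt n)$,
$$
|u_n(hg)-u_n(h)|\le D(h):=\sum_{j=-\rho}^{\rho-1}|u_n(ht^{j+1})-u_n(ht^j)| .
$$
Both claims therefore hold on the set
$$
V_n=\{h\in W_{2r}:\ D(h)<\epsilon\,u_n(h)\}\subset\supp u_n.
$$
For $|j|\le\rho$ the map $h\mapsto ht^j$ sends $W_{2r}$ injectively into $W_r$. Thus Lemma \ref{gradient} gives
$$
u_n(W_{2r}\setminus V_n)\le\frac1\epsilon\sum_{h\in W_{2r}}D(h)\le\frac{2\rho A}{\epsilon r}=\frac{2A}{\epsilon N}\le\frac\epsilon2 .
$$
Together with (\ref{large}), this shows that $u_n(V_n)\ge1-\epsilon$. \qed

\begin{thebibliography}{99}

\bibitem{qed} C. An, Q. Ye, M. Pan and J. Zhang, {\it QED: an open-source multi-agent system for generating mathematical proofs on open problems}, arXiv:2604.24021.

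\bibitem{barlow} M. T. Barlow, {\it Some remarks on the elliptic Harnack inequality}, arXiv:math/0309052.

\bibitem{bdky} I. Benjamini, H. Duminil-Copin, G. Kozma and A. Yadin, {\it Minimal growth harmonic functions on lamplighter groups}, arXiv:1607.00753.

\bibitem{brandt} A. Brandt, {\it Estimates for difference quotients of solutions of Poisson type difference equations}, Math. Comp. {\bf 20} (1966), 473--499.

\bibitem{erschler} A. Erschler, {\it Almost invariance of distributions for random walks on groups}, Probab. Theory Related Fields {\bf 174} (2019), 445--476. Our references are to the preprint version, arXiv:1603.01458.

\bibitem{gournay} A. Gournay, {\it Entropy, isoperimetry and the total variation profile of random walks}, arXiv:2610.16834.

\bibitem{lawlerlimic} G. F. Lawler and V. Limic, {\it Random walk: a modern introduction}, Cambridge University Press, 2010.

\bibitem{lindvallrogers} T. Lindvall and L. C. G. Rogers, {\it Coupling of multidimensional diffusions by reflection}, Ann. Probab. {\bf 14} (1986), 860--872.

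\bibitem{ozawa} N. Ozawa, {\it A functional analysis proof of Gromov's polynomial growth theorem}, arXiv:1510.04223.

\bibitem{pittetsaloff} C. Pittet and L. Saloff-Coste, {\it On random walks on wreath products}, Ann. Probab. {\bf 30} (2002), 948--977.

\bibitem{revelle} D. Revelle, {\it Heat kernel asymptotics on the lamplighter group}, Electron. Commun. Probab. {\bf 8} (2003), 142--154.

\end{thebibliography}

\end{document}
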